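\documentclass[a4paper,3p,times,onecolumn,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\biboptions{sort&compress}
\allowdisplaybreaks

\begin{document}
\title{Construction and Classification of Lumps on Arbitrary Spatial Backgrounds\\ for an Integrable (3+1)-Dimensional Fifth-order Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lump waves of an integrable (3+1)-dimensional equation with third-order temporal dispersion on backgrounds that interact with the wave. Earlier work placed one lump on a background $u_0(y,z)$, which drops out of the equation. Here the background is any smooth time-independent solution $u_0(x,y,z)$ whose slope $\partial_xu_0$ is bounded in $x$. Its profile in $x$ is otherwise arbitrary. We construct real, regular multi-lump solutions of every order from the Schr\"odinger operator associated with this profile. For real-analytic data we prove the converse: every real solution $u_0+(\ln f)_x$ in which $f$ is a zero-free monic polynomial in $t$ is given by our formula. The crest, trough and path of a single lump are found exactly. As a further consequence, we obtain one determinant formula for all real, nonsingular, decaying rational solutions of the KP-I equation.
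\end{abstract}

\begin{keyword}
(3+1)D nonlinear evolution equation; Lump wave; Spatially-varying background; Weyl solution; Calogero--Moser matrices; KP-I equation.
\end{keyword}

\maketitle

\noindent{\bf Highlights}
\begin{itemize}
\item Constructed regular lumps of all orders on every spatial background of bounded slope.
\item Proved that the construction is complete for analytic data, with no genericity assumption.
\item Determined how the background changes the height and path of a lump.
\item Classified the real nonsingular decaying rational solutions of KP-I.
\end{itemize}

\section{Introduction}

Lumps are algebraically localized waves, first found for the Kadomtsev--Petviashvili-I (KP-I) equation \cite{mzb,sa}. Higher-order lumps were discovered later \cite{ps,actv}. Large families have since been described by integer partitions \cite{cz}, cuspidal curves \cite{little} and long-wave limits \cite{qw}. Much less is known about whether such families contain every lump. The complex decaying rational solutions of KP are parametrized by Calogero--Moser matrices \cite{kri,shi,wil}, but this does not say which of them are real and free of poles. Liu, Wei and Yang \cite{lwy} treated the classification problem for travelling waves.

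This paper concerns the fifth-order model introduced by Wazwaz \cite{waz},
\begin{equation}
u_{ttt}-u_{txxxx}-12u_{xt}u_{xx}-8u_xu_{xxt}-4u_tu_{xxx}+(\alpha u_x+\beta u_y+\gamma u_z)_{xx}=0, \label{model}
\end{equation}
with real coefficients and $(\beta,\gamma)\ne(0,0)$. Singh, Sakkaravarthi and Murugesan \cite{ssm} used the transformation $u=u_0(y,z)+(\ln f)_x$ to obtain a first-order lump and a kink with arbitrary $u_0(y,z)$. They proposed more general backgrounds for future study. Every factor in \eqref{model} carries an $x$- or $t$-derivative, so $u_0(y,z)$ is simply added to the wave and has no effect on $f$. A background that depends on $x$ enters the equation for $f$ and needs a different treatment.

The closest results on interacting backgrounds concern KP itself. Boiti et al.\ \cite{bppp} superimposed line solitons on a general potential, and Li and Zhang \cite{lz} constructed solitons on an elliptic background. Most recently, Shi and Feng \cite{sf} obtained KP-I lumps on an elliptic background, with sufficient conditions for regularity. Biondini et al.\ \cite{bdho} described lumps on a slowly varying mean field by modulation theory. Free functions also occur in the higher-rank solutions of Krichever and Novikov \cite{kn}.

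We construct exact regular lumps of \eqref{model} on a profile that need not be elliptic, periodic, decaying or slowly varying (Theorem \ref{thm1}). We then prove that the construction is complete (Theorem \ref{thm2}) and deduce the classification of rational KP-I lumps (Theorem \ref{thm3}). To our knowledge these results are new; in Theorem \ref{thm3} the new assertion is that no other lumps exist. Several tools are classical. The construction is a binary Darboux transformation with a matrix spectral parameter \cite{ms,sak}, whose matrices obey a rank-two relation of Gibbons--Hermsen type \cite{gh}. The converse combines Krichever's pole method \cite{kri} with the comparison argument for algebraic Riccati equations \cite{lr}.

Section \ref{sec2} constructs the solutions and describes their dynamics. Section \ref{sec3} proves completeness, Section \ref{sec4} treats rational solutions, and Section \ref{sec5} concludes.

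\section{Trilinear Equation and Multi-lump Dynamics on an Arbitrary Background}\label{sec2}

We begin by finding all possible spatial backgrounds. Set
\[
s=\frac{\beta y+\gamma z}{\beta^2+\gamma^2},\qquad \zeta=\gamma y-\beta z,\qquad \xi=x-\alpha s .
\]
Then $\partial_x=\partial_\xi$ and $\alpha\partial_x+\beta\partial_y+\gamma\partial_z=\partial_s$. The variable $\zeta$ is only a parameter. We keep it fixed, and all data below may depend on it. A prime denotes $\partial_\xi$ and a star denotes the conjugate transpose. With the abbreviations $\tau=it$ and $\sigma=2is$, Eq.~\eqref{model} reads
\begin{equation}
u_{\tau\tau\tau}+u''''_\tau+(4u''u_\tau+8u'u'_\tau)'-2u''_\sigma=0. \label{red}
\end{equation}
This is the Date--Jimbo--Kashiwara--Miwa equation of the KP hierarchy \cite{jm}.

Suppose $u=u_0(x,y,z)+(\ln f)_x$ is a solution and $f$ is a monic polynomial in $t$. Letting $t\to\infty$ gives $\partial_su_0''=0$, that is,
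\begin{equation}
u_0=U(\xi)+\xi\,c(s)+d(s). \label{bg}
\end{equation}
Conversely, every function \eqref{bg} is a solution. Equation \eqref{red} is invariant under
\[
u(\xi,s,t)\mapsto u\Big(\xi,s,t+8\int_0^sc\Big)+\xi c(s)+d(s),
\]
so we may take $c=d=0$. The backgrounds of \cite{ssm} are those with $U=c=0$. Throughout, \emph{$U$ is real and smooth, and $U'$ is bounded.}

Substituting
\begin{equation}
u=U(\xi)+F',\qquad F=\ln f, \label{tr}
\end{equation}
turns \eqref{red} into $\mathcal E'=0$, where
\begin{equation}
\mathcal E=F_{\tau\tau\tau}+F''''_\tau+4(U''+F''')F'_\tau+8(U'+F'')F''_\tau-2F''_\sigma. \label{E}
\end{equation}
For $U=0$, $f^3\mathcal E$ is a constant multiple of the trilinear form of \cite{ssm}. The new terms couple the wave to the background. We handle them with the operator
\[
L=\partial_\xi^2+2U'(\xi).
\]

\subsection{Matrix Seed Solution}

A \emph{seed} $(\Lambda,X,\phi,\chi)$ consists of a constant complex $n\times n$ matrix $\Lambda$, an $n\times n$ matrix $X(\xi)$, a column $\phi(\xi)$ and a row $\chi(\xi)$ such that
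\begin{equation}
L\phi=\Lambda\phi,\qquad L\chi=\chi\Lambda,\qquad X'=\phi\chi,\qquad [\Lambda,X]+I=\phi'\chi-\phi\chi'. \label{seed}
\end{equation}
By the first three relations, the two sides of the last have the same derivative. It therefore suffices to impose it at one point.

Take $f=\det(X+\tau+2\sigma\Lambda)$ in \eqref{tr}, and put
\[
R=(X+\tau+2\sigma\Lambda)^{-1},\qquad \hat\phi=R\phi,\qquad \hat\chi=\chi R,\qquad \omega=F'=\chi R\phi .
\]
We have $R'=-\hat\phi\hat\chi$ and $[\Lambda,R]=R^2-R(\phi'\chi-\phi\chi')R$. Hence
\begin{align*}
\omega'&=\chi R\phi'+\chi'R\phi-\omega^2,\\
\hat\phi''&=R\Lambda\phi-\omega R\phi'-(2U'+\chi R\phi'+\omega'-\omega^2)\hat\phi,\\
\hat\phi_\tau+\Lambda\hat\phi&=R\Lambda\phi-\omega R\phi'+(\chi'R\phi)\hat\phi .
\end{align*}
These identities, and the same calculation for $\hat\chi$, give
\begin{equation}
\hat\phi_\tau+\Lambda\hat\phi=\hat\phi''+2u'\hat\phi,\qquad -\hat\chi_\tau+\hat\chi\Lambda=\hat\chi''+2u'\hat\chi. \label{lin}
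\end{equation}
Define $\rho=\hat\chi\hat\phi$, $j=\hat\chi\hat\phi'-\hat\chi'\hat\phi$ and $S=\hat\chi\hat\phi''+\hat\chi''\hat\phi$. From \eqref{lin},
\[
\rho_\tau=j',\qquad j_\tau=(S-2\hat\chi'\hat\phi')'+4u''\rho=(2S-\rho'')'+4u''\rho .
\]
Moreover $\rho=-u_\tau$, $2\hat\chi\Lambda\hat\phi=-u_\sigma$ and $\hat\chi\hat\phi_\tau=-\chi R^3\phi=\hat\chi_\tau\hat\phi$. So \eqref{lin} also gives $S=-u_\sigma+4u'u_\tau$. Eliminating $j$ yields
\[
-u_{\tau\tau\tau}=-2u''_\sigma+8(u'u_\tau)''+u''''_\tau-4(u''u_\tau)',
\]
which is \eqref{red}. We have proved the following.

\begin{lemma}\label{lem1}
For every seed, $u=U+[\ln\det(X+\tau+2\sigma\Lambda)]'$ solves \eqref{red} wherever the determinant is nonzero.
\end{lemma}

\subsection{Real and Regular Solutions}

We need one estimate. For each nonconstant polynomial $\mathcal P$ there is a constant $\kappa$ such that, on every interval $\mathcal I$ of length one,
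\begin{equation}
\mathcal P(L)h=0\quad\Longrightarrow\quad \sup_{\mathcal I}\big(|h|+|h'|+|Lh|\big)\le\kappa\|h\|_{L^2(\mathcal I)}. \label{est}
\end{equation}
Indeed, $\mathbf h=(h,Lh,\dots,L^{\deg\mathcal P-1}h)$ satisfies $|\mathbf h''|\le\mathrm{const}\,|\mathbf h|$. If \eqref{est} failed, translation would give a sequence of such vectors with unit norm in $C^1[0,1]$ and first components tending to zero in $L^2$. A subsequence converges in $C^1$ by the Arzel\`a--Ascoli theorem. If one component tends to zero uniformly, the next tends to zero in distributions, because $U'$ is bounded. The limit is therefore zero, a contradiction.

We call the following data \emph{admissible}: a constant $N\times N$ matrix $Z$, a column $a\in L^2(-\infty,0)$, a row $b\in L^2(0,\infty)$ and a matrix $C$ satisfying
\begin{equation}
La=Za,\qquad Lb=bZ,\qquad C'=ab,\qquad [Z,C]+I=a'b-ab' \label{adm}
\end{equation}
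on $\mathbb R$, together with constant matrices $A_0,B_0\ge0$ such that $ZA_0=A_0Z^*$ and $Z^*B_0=B_0Z$. Put
\[
A=A_0+\int_{-\infty}^\xi aa^*,\qquad B=B_0+\int_\xi^\infty b^*b .
\]
By \eqref{est}, $a,a'\to0$ at $-\infty$ and $b,b'\to0$ at $+\infty$. The conditions linking $A_0,B_0$ to $Z$ are thus equivalent to
\begin{equation}
ZA-AZ^*=a'a^*-a(a')^*,\qquad Z^*B-BZ=b^*b'-(b')^*b. \label{AB}
\end{equation}
Checking block by block, we see that
\begin{equation}
\Lambda=\begin{pmatrix}Z&0\\0&Z^*\end{pmatrix},\qquad X=\begin{pmatrix}C&A\\B&-C^*\end{pmatrix},\qquad \phi=\begin{pmatrix}a\\-b^*\end{pmatrix},\qquad \chi=(b,\ a^*) \label{block}
\end{equation}
is a seed. Up to the factor $(-1)^N$, its determinant is
\begin{equation}
f=\det\begin{pmatrix}\Theta&A\\-B&\Theta^*\end{pmatrix},\qquad \Theta=C(\xi)+it+4isZ. \label{main}
\end{equation}
This is monic of degree $2N$ in $t$.

Next we show that $f$ has no real zero, even when $A$ and $B$ are singular. Suppose that $\Theta q_1+Aq_2=0$ and $Bq_1=\Theta^*q_2$ at some point. Then $q_1^*Bq_1+q_2^*Aq_2=0$. So $Bq_1=Aq_2=0$, and hence $\Theta q_1=0$ and $q_2^*\Theta=0$.

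Since $Bq_1=0$, the function $bq_1$ vanishes on $[\xi,\infty)$. Applying $L$ shows that every $bZ^kq_1$ does too. By \eqref{adm}, $([Z,\Theta]+I)Z^kq_1=0$, and induction gives $\Theta Z^kq_1=kZ^{k-1}q_1$. Thus whenever a polynomial in $Z$ annihilates $q_1$, so does its derivative. Repeated differentiation of the characteristic polynomial gives $q_1=0$. In the same way $q_2^*Z^k\Theta=-kq_2^*Z^{k-1}$, so $q_2=0$.

Finally, replace $A,B$ by $A+\epsilon I,B+\epsilon I$ with $\epsilon>0$. Schur complements give
\begin{equation}
f=\det B\,\det(A+\Theta B^{-1}\Theta^*)=\det A\,\det(B+\Theta^*A^{-1}\Theta)>0, \label{schur}
\end{equation}
and differentiation gives
\begin{equation}
\begin{aligned}
(A+\Theta B^{-1}\Theta^*)'&=(a+\Theta B^{-1}b^*)(a+\Theta B^{-1}b^*)^*,\\
(B+\Theta^*A^{-1}\Theta)'&=-(b^*-\Theta^*A^{-1}a)(b^*-\Theta^*A^{-1}a)^*.
\end{aligned}\label{mono}
\end{equation}
Hence $-bB^{-1}b^*\le(\ln f)'\le a^*A^{-1}a$. By \eqref{est}, $aa^*\le\kappa^2A$ and $b^*b\le\kappa^2B$, so $|(\ln f)'|\le\kappa^2$. Letting $\epsilon\to0$, we obtain our first result.

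\begin{theorem}\label{thm1}
Let $U$ be real and smooth with $U'$ bounded. For all admissible data, the determinant \eqref{main} is positive for all real $\xi,s,t$. The function $u=U+(\ln f)'$ is a real, smooth solution of \eqref{model}, and $u-U$ is bounded.
\end{theorem}

\subsection{Explicit Lumps and Their Dynamics}\label{explicit}

Let $\Sigma\subset\mathbb R$ be the spectrum of $L$ in $L^2(\mathbb R)$. For $\lambda\notin\Sigma$, the equation $L\psi=\lambda\psi$ has Weyl solutions $\psi_\pm(\xi,\lambda)$. They are square integrable at $\pm\infty$, locally holomorphic in $\lambda$, and can be normalized by $\psi_-'\psi_+-\psi_-\psi_+'=1$ \cite[Ch.~9]{tes}.

Choose distinct $\lambda_1,\dots,\lambda_N\notin\Sigma$ and $c_1,\dots,c_N\in\mathbb C$. The $N$-lump solution is \eqref{main} with $Z=\diag(\lambda_j)$, $A_0=B_0=0$ and
\begin{equation}
a_j=\psi_-(\xi,\lambda_j),\quad b_j=\psi_+(\xi,\lambda_j),\quad C_{jj}=c_j+\int_0^\xi a_jb_j,\quad C_{jk}=\frac{a_j'b_k-a_jb_k'}{\lambda_j-\lambda_k}\quad(j\ne k). \label{Nlump}
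\end{equation}

Higher-order lumps correspond to non-diagonalizable $Z$. Let $Z$ have no eigenvalue in $\Sigma$, and choose a constant matrix $Y$, column $v$ and row $w$ with $[Z,Y]+I=vw$. Put
\begin{equation}
a=\psi_-(\xi,Z)v,\quad b=w\psi_+(\xi,Z),\quad C=Y+\oint\!\!\oint\Delta\,(\lambda-Z)^{-1}vw(\mu-Z)^{-1}\frac{d\lambda\,d\mu}{(2\pi i)^2}, \label{CM}
\end{equation}
where the contours are small circles around the eigenvalues of $Z$, and
\[
\Delta=\frac{\psi_-'(\xi,\lambda)\psi_+(\xi,\mu)-\psi_-(\xi,\lambda)\psi_+'(\xi,\mu)-1}{\lambda-\mu}.
\]
The kernel $\Delta$ is holomorphic and $\Delta'=\psi_-(\xi,\lambda)\psi_+(\xi,\mu)$. Therefore $C'=ab$ and $[Z,C-Y]=a'b-ab'-vw$, which gives \eqref{adm}.

For such $Z$ there are no other choices of $a,b,C$. The general solution of $La=Za$ has an extra term $\psi_+(\xi,Z)\tilde v$. This term would lie in $L^2(\mathbb R)$, so it vanishes. The same holds for $b$, and then $C$ is fixed up to $Y$.

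If $U'$ is periodic or constant, admissible $Z$ never has an eigenvalue $\lambda\in\Sigma$, so \eqref{CM} covers all admissible $a,b,C$. To see this, let $\Pi$ be the Riesz projection of $Z$ at $\lambda\in\Sigma$. If $\Pi a\neq0$, the last nonzero vector $(Z-\lambda)^k\Pi a$ solves $L\psi=\lambda\psi$ in $L^2(-\infty,0)$. This is impossible, since the Floquet multipliers have modulus one. Hence $\Pi a=0$, and $\operatorname{rank}\Pi=\operatorname{tr}\Pi([Z,C]+I)=0$.

We now examine a single lump with $\Im\lambda\neq0$ on a general background. Here
\[
f=|\Theta|^2+AB,\qquad \Theta=\Gamma(\xi)+it+4i\lambda s,\qquad \Gamma=c_1+\int_0^\xi g,\qquad g=\psi_-\psi_+ .
\]
Its centre $\Theta=0$ traces the curve
\begin{equation}
s=\frac{\Re\Gamma(\xi)}{4\Im\lambda},\qquad t=-\frac{\Re(\bar\lambda\Gamma(\xi))}{\Im\lambda}. \label{path}
\end{equation}
By \eqref{AB}, $A\Im\lambda=\Im(\psi_-'\bar\psi_-)$ and $B\Im\lambda=-\Im(\psi_+'\bar\psi_+)$, so $\psi_\pm$ have no zeros. At fixed $\xi$, $\Theta$ takes every complex value. Each right-hand side of \eqref{mono} therefore vanishes somewhere, and the crest and trough are exactly
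\begin{equation}
\max_{s,t}(u-U)=\frac{|\psi_-|^2}{A},\qquad \min_{s,t}(u-U)=-\frac{|\psi_+|^2}{B}. \label{crest}
\end{equation}
Estimate \eqref{est} gives $|\psi_-|+|\psi_-'|\le\kappa\sqrt A$ and $|\psi_+|+|\psi_+'|\le\kappa\sqrt B$. Both extreme values thus have modulus between $(\Im\lambda)^2/\kappa^2$ and $\kappa^2$. The Wronskian gives $\sqrt{AB}\ge\kappa^{-2}$. The identity $\Im(1/g)=(A/|\psi_-|^2+B/|\psi_+|^2)\Im\lambda$ gives $\sqrt{AB}\le1/(2|\Im\lambda|)$. It follows that $g$ and $(AB)'$ are bounded, so
\[
|u-U|\le\frac{\mathrm{const}}{1+|\Theta|}.
\]
Thus the lump crosses every plane $\xi=\mathrm{const}$ without spreading or dying out, however irregular the profile is.

For periodic $U'$, such as $U=\mathrm{sn}\,\xi$ or $U=\mathrm{cn}\,\xi$, the solutions $\psi_\mp$ equal $e^{\pm k(\lambda)\xi}$ times periodic functions. The identity $g=(\psi_+\partial_\lambda\psi_-'-\psi_+'\partial_\lambda\psi_-)'$ shows that $\Gamma-k_\lambda\xi$ is periodic, where $k_\lambda=dk/d\lambda$. If $\Re(\bar\lambda k_\lambda)\neq0$, then by \eqref{path} the lump moves in the $(\xi,s)$ plane with mean velocity
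\[
-\frac{\big(\Im\lambda,\ \tfrac14\Re k_\lambda\big)}{\Re(\bar\lambda k_\lambda)}.
\]

An elementary example is the kink $U=h\tanh h\xi$ with $h\ge0$. Here $\lambda=k^2$ with $\Re k>0$ and $k\ne h$, and $\psi_\mp\propto e^{\pm k\xi}(k\mp U)$. Up to a constant factor,
\[
f=\Big|\xi+\frac{U}{k^2-h^2}+2ikt+8ik^3s+2kc_1\Big|^2+\frac{1}{|k^2-h^2|^2}\left[\Big(\frac{|k|^2+h^2}{2\Re k}\Big)^2-U^2\right].
\]
The case $h=0$ is the lump of \cite{ssm}, with the denominator of their $\beta_1$ read as $\beta\sqrt{\theta_0}$.

\section{Pole Formalism and Completeness on the Background}\label{sec3}

In this section we prove the converse of Theorem \ref{thm1}. Let $U$ be real-analytic. Let $f$ be a real monic polynomial in $t$ with real-analytic coefficients and no zero in $\mathbb R^3$. Suppose that \eqref{tr} solves \eqref{red} and that $u\not\equiv U$. We first show that $u$ comes from a seed, and then that regularity forces the form \eqref{block}.

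\subsection{From Poles to a Seed}\label{poles}

On a suitable small disc in the $(\xi,s)$ plane, the distinct roots $\tau=-p_j(\xi,s)$ of $f$ are analytic and have constant multiplicities $m_j$. We discard roots independent of $\xi$, since they do not contribute to $u$. After shrinking the disc we have $F=\sum_{j=1}^nm_j\ln(\tau+p_j)$ with all $p_j'\neq0$. A translation of $s$ preserves the family \eqref{main}, so we may centre the disc at $(\xi_0,0)$.

The function $\mathcal E$ is rational in $\tau$ and $\mathcal E'=0$. It therefore has no pole at a moving point $\tau=-p_j$. Write $p=p_j$ and $\theta=\tau+p$. The coefficient of $\theta^{-5}$ in \eqref{E} is $24m_j(1-m_j)(p')^4$, so $m_j=1$. For $\ell=\ln\theta$ one finds
\[
\ell_{\tau\tau\tau}+\ell''''_\tau+4\ell'''\ell'_\tau+8\ell''\ell''_\tau=\frac{2+4p'p'''-2(p'')^2}{\theta^3}-\frac{p''''}{\theta^2}.
\]
Put $r=U+\sum_{k\ne j}p_k'/(\tau+p_k)$. The coefficients of $\theta^{-3}$ and $\theta^{-2}$ in $\mathcal E$ then give
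\begin{align}
p_\sigma&=\frac{1+2p'p'''-(p'')^2}{2(p')^2}+2p'r_\tau+4r', \label{p1}\\
p''''&=4p'p'_\sigma+2p''p_\sigma-4p'r''-8p''r'-12p'p''r_\tau+8(p')^2r'_\tau+8(p')^3r_{\tau\tau}, \label{p2}
\end{align}
where the partial derivatives of $r$ are evaluated at $\tau=-p$.

Let $\mathbf p=(p_j,p_j',p_j'',p_j''')_{j=1}^n$. Differentiating \eqref{p1} shows that $p'p'_\sigma-p''''$ is a function of $\xi$ and $\mathbf p$. By \eqref{p2}, so is $3p''''$. Consequently both $\partial_\xi\mathbf p$ and $\partial_s\mathbf p$ are functions of $(\xi,\mathbf p)$, smooth while the $p_j$ are distinct and $p_j'\ne0$. By uniqueness for ordinary differential equations, a real or complex solution of this form is determined locally by $\mathbf p(\xi_0,0)$.

Call two seeds \emph{similar} if they are related by
\[
(\Lambda,X,\phi,\chi)\mapsto(M\Lambda M^{-1},MXM^{-1},M\phi,\chi M^{-1})
\]
with $M$ constant. Up to similarity, exactly one seed has eigenvalues of $X$ that realize the given $\mathbf p$ at $\xi_0$. Indeed, we may take $X(\xi_0)=\diag(p_j)$. The $k$th derivative of the $j$th eigenvalue at $\xi_0$ is then $X^{(k)}_{jj}$ plus an expression in lower derivatives of $X$. The remaining data at $\xi_0$ are fixed in turn.
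\begin{enumerate}
\item We need $\phi_j\chi_j=p_j'\neq0$. A diagonal similarity makes $\chi_j=1$ and $\phi_j=p_j'$.
\item The value $p_j''$ fixes $\phi_j'+\phi_j\chi_j'$, and \eqref{seed} requires $\phi_j'-\phi_j\chi_j'=1$. This determines $\phi'$ and $\chi'$.
\item For $j\neq k$, \eqref{seed} requires $(p_k-p_j)\Lambda_{jk}=\phi_j'-\phi_j\chi_k'$.
\item The value $p_j'''$ fixes $\Lambda_{jj}$, because $X'''_{jj}$ equals $2p_j'\Lambda_{jj}$ plus known terms.
\end{enumerate}
The linear equations in \eqref{seed} extend these data analytically to all real $\xi$.

By Lemma \ref{lem1} and local uniqueness, $\tilde f=\det(X+\tau+2\sigma\Lambda)$ satisfies $\tilde f'=(u-U)\tilde f$ near $(\xi_0,0)$. By analyticity this holds on $\mathbb R^3$. For real $t$ we have $\tilde f(\xi_0,0,t)\neq0$, so this linear equation gives $\tilde f(\xi,0,t)\neq0$ for all real $\xi$. Since $f$ is real, the seed has the following two properties.
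\begin{itemize}
\item[(P1)] For real $\xi$, the matrix $X(\xi)$ has no eigenvalue on the imaginary axis.
\item[(P2)] Near some $\xi_0$, its eigenvalues are distinct, have nonzero derivatives, and are permuted by $p\mapsto-\bar p$.
\end{itemize}

\subsection{From a Seed to Admissible Data}

The rest of the argument uses only (P1), (P2) and the boundedness of $U'$.

\emph{Step 1: a monotone Hermitian form.} The quadruple $(\Lambda^*,-X^*,\chi^*,-\phi^*)$ is a seed, and by (P2) it has the same eigenvalue functions near $\xi_0$. By the uniqueness just proved, there is a constant invertible $J$ with
\[
\Lambda^*J=J\Lambda,\qquad X^*J=-JX,\qquad \chi^*=-J\phi,\qquad \chi=\phi^*J .
\]
Taking adjoints shows that $-J^*$ satisfies the same relations. So $-J^{-1}J^*$ commutes with $X(\xi_0)$ and fixes $\phi(\xi_0)$. In the eigenbasis of $X(\xi_0)$ it is diagonal, and no entry of $\phi(\xi_0)$ vanishes. Hence $J^*=-J$. The matrix $H=-JX$ is therefore Hermitian, and
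\begin{equation}
H'=\chi^*\chi\ge0,\qquad \Lambda^*H-H\Lambda=J+(\chi')^*\chi-\chi^*\chi'. \label{H}
\end{equation}

Call a subspace \emph{Lagrangian} if it equals its $J$-orthogonal complement. Let $E_\pm(\xi)$ be the spectral subspaces of $X(\xi)$ for the right and left half-planes. They are complementary by (P1). The group $e^{\epsilon X}$ preserves the form $J$ and contracts each of them in one direction of $\epsilon$, so $J$ vanishes on each. Thus $n=2N$, both subspaces are Lagrangian, and $H(\xi)$ vanishes on both.

Let $\mathcal S$ be the set of Lagrangian subspaces on which $H(\xi)\le0$ for every $\xi$. We shall find a $\Lambda$-invariant element of $\mathcal S$.

\emph{Step 2: $\mathcal S$ has a greatest element.} In dual eigenbases of $E_\pm(\xi_0)$,
\begin{equation}
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix} \label{J}
\end{equation}
and $X(\xi_0)=\diag(D,-D^*)$, with $D$ diagonal and $D+D^*>0$. So $H(\xi_0)>0$ on the Lagrangian subspace $\{(q,q)\}$. Change basis, keeping \eqref{J}, so that this becomes the second coordinate subspace. Then $X=JH$, and the block $H_{22}(\xi)$ is positive definite for $\xi\ge\xi_0$.

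For such $\xi$, the Lagrangian subspaces on which $H(\xi)\le0$ are exactly the graphs $\{(q,Pq)\}$ with $P=P^*$ and
\[
\mathcal R_\xi(P):=H_{11}+H_{12}P+PH_{21}+PH_{22}P\le0 .
\]
Let $P_\pm(\xi)$ represent $E_\pm(\xi)$. Then $\mathcal R_\xi(P_\pm)=0$, and $D_\pm=H_{21}+H_{22}P_\pm$ represents $X$ on $E_\pm$. With $\delta=P-P_\pm$ we have
\[
\mathcal R_\xi(P)=\delta D_\pm+D_\pm^*\delta+\delta H_{22}\delta .
\]
If $\mathcal R_\xi(P)\le0$, then $e^{\epsilon D_\pm^*}\delta e^{\epsilon D_\pm}$ is nonincreasing in $\epsilon$. It tends to zero as $\epsilon\to\mp\infty$. Hence
\[
P_-(\xi)\le P\le P_+(\xi).
\]
Since $\mathcal R_\xi(P)$ is nondecreasing in $\xi$, it follows that $P_-(\xi_0)\le P_+(\xi_2)\le P_+(\xi_1)$ for $\xi_0\le\xi_1\le\xi_2$. So $P_\infty=\lim_{\xi\to\infty}P_+(\xi)$ exists, and its graph $V_+$ belongs to $\mathcal S$. Every element of $\mathcal S$ is the graph of some $P\le P_\infty$.

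\emph{Step 3: $V_+$ is $\Lambda$-invariant.} Let $W=\{q:\chi q\in L^2(0,\infty)\}$. By \eqref{H}, $V_+\subset W$, and $H(\xi)$ converges on $W$ to a form $H_\infty$ as $\xi\to\infty$. By \eqref{est}, $W$ is $\Lambda$-invariant, and $\chi q,\chi'q\to0$ for $q\in W$.

For $q\in V_+$ and real $\epsilon$, put $q_\epsilon=e^{i\epsilon\Lambda}q$. This flow preserves $J$. Passing to the limit in \eqref{H} gives
\[
\frac{d}{d\epsilon}\,q_\epsilon^*H_\infty q_\epsilon=-i\,q_\epsilon^*Jq_\epsilon=0 .
\]
Thus $H(\xi)\le H_\infty\le0$ on $e^{i\epsilon\Lambda}V_+$, and this subspace belongs to $\mathcal S$. It is the graph of a smooth function $P(\epsilon)\le P(0)=P_\infty$. Consequently $dP/d\epsilon=0$ at $\epsilon=0$, which means that $\Lambda V_+\subset V_+$.

Now replace $U'(\xi),\chi(\xi),H(\xi),J$ by $U'(-\xi),\chi(-\xi),-H(-\xi),-J$. This preserves \eqref{H} and turns $X(\xi)$ into $X(-\xi)$. Steps 2 and 3 then give a $\Lambda$-invariant Lagrangian subspace $V_-$ on which $H(\xi)\ge0$ for all $\xi$.

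\emph{Step 4: $V_+\cap V_-=0$.} If $q\in V_+\cap V_-$, then $q^*Hq\equiv0$, so $\chi q\equiv0$. Because $H$ is semidefinite on $V_\pm$, the vector $q$ is $H$-orthogonal to both subspaces. So $Xq$ is $J$-orthogonal to both, and $Xq\in V_+\cap V_-$. The intersection is therefore invariant under $X$ and $\Lambda$, and $[\Lambda,X]=-I$ on it by \eqref{seed}. Taking the trace shows that its dimension is zero.

\emph{Step 5: the block form.} Choose dual bases of $V_+$ and $V_-$, so that \eqref{J} holds. Then
\[
\Lambda=\diag(Z,Z^*),\qquad \chi=(b,\ a^*),\qquad H=\begin{pmatrix}-B&C^*\\C&A\end{pmatrix},\qquad A,B\ge0 .
\]
The relations $X=JH$ and $\phi=J\chi^*$ give \eqref{block}. Since $A'=aa^*$ and $A\ge0$, we have $a\in L^2(-\infty,0)$ and $A_0=A(-\infty)\ge0$. The same reasoning applies to $b$ and $B_0=B(+\infty)$. The blocks of \eqref{seed} are \eqref{adm} and \eqref{AB}. This proves the following.

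\begin{lemma}\label{lem2}
Every seed with properties {\rm(P1)} and {\rm(P2)} is similar to the seed \eqref{block} of some admissible data.
\end{lemma}

Together with Section \ref{poles}, this gives the converse of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Let $U$ be real-analytic with $U'$ bounded. Let $f$ be a real monic polynomial in $t$ whose coefficients are real-analytic in $(\xi,s)\in\mathbb R^2$, and suppose that $f$ has no zero in $\mathbb R^3$. Then $u=U+(\ln f)'$ solves \eqref{model} if and only if $u=U$ or $u$ is one of the solutions of Theorem \ref{thm1}, with $2N\le\deg_tf$.
\end{theorem}

\section{Rational Lumps and the KP-I Equation}\label{sec4}

We finally take $U=0$ and identify the rational solutions. Here $\Sigma=(-\infty,0]$. By Section \ref{explicit}, admissible data have
\[
Z=K^2,\qquad a=e^{K\xi}v,\qquad b=w(2K)^{-1}e^{-K\xi},
\]
where $K$ is the principal square root of $Z$. Put $Q=2C(0)K$. The last relation in \eqref{adm} says that $[K,Q]+I-vw$ anticommutes with $K$. Since $K$ and $-K$ have no common eigenvalue, this matrix is zero. The conditions on the data are thus
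\begin{equation}
[K,Q]+I=vw,\qquad \Re k>0\ \text{ for every eigenvalue $k$ of $K$}. \label{KQ}
\end{equation}
They give $C=e^{K\xi}(\xi+Q)(2K)^{-1}e^{-K\xi}$. Let $G_1,G_2\ge0$ be the unique solutions of
\begin{equation}
KG_1+G_1K^*=vv^*,\qquad K^*G_2+G_2K=w^*w. \label{G}
\end{equation}
Factoring the exponentials out of \eqref{main} gives
\begin{equation}
|\det2K|^2f=\det\begin{pmatrix}\Xi&G_1+\tilde A\\-G_2-\tilde B&\Xi^*\end{pmatrix},\qquad \Xi=\xi+Q+2itK+8isK^3, \label{rat}
\end{equation}
where $\tilde A=e^{-K\xi}A_0e^{-K^*\xi}$ and $\tilde B=4K^*e^{K^*\xi}B_0e^{K\xi}K$.

We claim that $f(\xi,0,0)$ is a polynomial only if $A_0=B_0=0$. Suppose $A_0\neq0$. Its range is $K$-invariant, so $A_0\ge q_0q_0^*$ for some $q_0\ne0$ with $Kq_0=kq_0$. Let $f_0>0$ be the polynomial on the right of \eqref{rat} when $\tilde A=\tilde B=0$ and $s=t=0$. By \eqref{schur}, the determinant is nondecreasing in $\tilde A\ge0$ and $\tilde B\ge0$. At $s=t=0$ it is therefore at least
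\[
f_0\,\big(1+e^{-2\xi\Re k}\,q_0^*q_2\big),\qquad\text{where}\quad \Xi q_1+G_1q_2=q_0,\quad G_2q_1=\Xi^*q_2 .
\]
Here $q_0^*q_2=q_1^*G_2q_1+q_2^*G_1q_2$ is a nonnegative rational function of $\xi$.

If this function vanished identically, we would have $G_1q_2=0$ and $G_2q_1=0$, and hence $wq_1=0$ by \eqref{G}. Then $w(\xi+Q)^{-1}q_0\equiv0$, so $wQ^jq_0=0$ for all $j$. By \eqref{KQ}, the span of the vectors $Q^jq_0$ would be invariant under $K$ and $Q$, with $[K,Q]=-I$ on it. The trace rules this out. So $f(\xi,0,0)$ grows exponentially as $\xi\to-\infty$. The case $B_0\ne0$ follows by transposition and $\xi\mapsto-\xi$, which proves the claim.

Hence \eqref{rat} with $\tilde A=\tilde B=0$ gives all the polynomial determinants on the zero background. The same argument classifies the lumps of the KP-I equation
\begin{equation}
(4\eta_T-6\eta\eta'-\eta''')'+3\eta_{tt}=0, \label{kp}
\end{equation}
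in which $t$ is now the transverse coordinate and $T$ is time. We use the following known result \cite{kri,shi,wil}. The nonzero complex rational solutions of \eqref{kp} that vanish as $\xi\to\infty$ are exactly
\begin{equation}
\eta=2(\ln\mathcal D)'',\qquad \mathcal D=\det(\xi+\mathcal Q+2it\mathcal K+3T\mathcal K^2),\qquad [\mathcal K,\mathcal Q]+I=\mathsf v\mathsf w, \label{wilson}
\end{equation}
with a column $\mathsf v$ and a row $\mathsf w$. For generic $(t,T)$ the roots of $\mathcal D$ in $\xi$ are simple. At such a point, the roots and their $t$-derivatives determine $(\mathcal K,\mathcal Q)$ up to conjugation.

Let $\eta$ be real and nonsingular. Then $\mathcal D$ is real and has no real zero. Translate $(t,T)$ so that $\mathcal D$ has simple roots at $t=T=0$, and write $\mathcal D_0(\xi,t)$ for its restriction to $T=0$. Replacing $\mathcal K$ by $\mathcal K+i\nu$, with $\nu$ real, only changes $\mathcal D_0$ by the shear $\xi\mapsto\xi-2\nu t$. We use this to make $\mathcal K$ invertible. Then
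\[
\Lambda=\mathcal K^2,\quad X=e^{\mathcal K\xi}(\xi+\mathcal Q)(2\mathcal K)^{-1}e^{-\mathcal K\xi},\quad \phi=e^{\mathcal K\xi}\mathsf v,\quad \chi=\mathsf w(2\mathcal K)^{-1}e^{-\mathcal K\xi}
\]
is a seed for $U=0$, and $\det(X+it)=\mathcal D_0/\det2\mathcal K$. Property (P1) follows at once.

The polynomial $\mathcal D_0$ is monic in $\xi$ and has simple roots at $t=0$. So it has no repeated factor and no nonconstant factor independent of $\xi$. Since it is real, (P2) holds at a generic $\xi_0$. By Lemma \ref{lem2} and the claim above, $\mathcal D_0$ equals the right-hand side of \eqref{rat} with $s=0$ and $\tilde A=\tilde B=0$. Undoing the shear replaces $K$ by $K-i\nu$, which preserves \eqref{KQ} and \eqref{G}.

To restore $T$, note that \eqref{KQ} and \eqref{G} give
\[
\left[\begin{pmatrix}K&0\\0&-K^*\end{pmatrix},\begin{pmatrix}Q&G_1\\-G_2&Q^*\end{pmatrix}\right]+I=\begin{pmatrix}v\\w^*\end{pmatrix}(w,\ v^*).
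\]
This pair defines a solution \eqref{wilson} with the same $\mathcal D_0$, so it is conjugate to the original pair. Conversely, any data \eqref{KQ} define a solution in this way. Its determinant is positive by Theorem \ref{thm1}, because $Q\mapsto Q+3TK^2$ preserves \eqref{KQ}. We arrive at the following classification.

\begin{theorem}\label{thm3}
The nonzero real nonsingular rational solutions of \eqref{kp} that vanish as $\xi\to\infty$ are exactly
\[
\eta=2\,\partial_\xi^2\ln\det\begin{pmatrix}\Xi&G_1\\-G_2&\Xi^*\end{pmatrix},\qquad \Xi=\xi+Q+2itK+3TK^2,
\]
where $K,Q$ are $N\times N$ matrices satisfying \eqref{KQ}, $N\ge1$, and $G_1,G_2$ are given by \eqref{G}.
\end{theorem}

At fixed $T$, the leading part of this determinant is $|\det(\xi+2itK)|^2$, which is positive away from the origin. Every such solution therefore decays like $O\big((\xi^2+t^2)^{-1}\big)$ in all directions, although decay was assumed only along $\xi$.

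\section{Conclusions}\label{sec5}

The spatial backgrounds of \eqref{model} contain an arbitrary profile $U$, which acts on the wave through the operator $\partial_\xi^2+2U'$. For every smooth profile of bounded slope, formula \eqref{main} gives real, regular multi-lump solutions of all orders. The lump of \cite{ssm} is the case $U=0$, $N=1$, $A_0=B_0=0$. On a general profile the path and height of a lump change according to \eqref{path} and \eqref{crest}. For analytic data, the formula exhausts the regular solutions with $f$ monic and polynomial in $t$. The same argument classifies the rational lumps of KP-I.

Analyticity is needed only to pass from a local seed to a global one, and we have not proved Theorem \ref{thm2} for merely smooth data. Solutions with exponential dependence on $t$, such as moving kinks and breathers, lie outside the classification. The stability of the lumps on a nonconstant background is also left open.

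\begin{thebibliography}{99}
\bibitem{mzb} S.V. Manakov, V.E. Zakharov, L.A. Bordag, A.R. Its, V.B. Matveev, Two-dimensional solitons of the Kadomtsev--Petviashvili equation and their interaction, Phys. Lett. A 63 (1977) 205--206.
\bibitem{sa} J. Satsuma, M.J. Ablowitz, Two-dimensional lumps in nonlinear dispersive systems, J. Math. Phys. 20 (1979) 1496--1503.
\bibitem{ps} D.E. Pelinovsky, Yu.A. Stepanyants, New multisoliton solutions of the Kadomtsev--Petviashvili equation, JETP Lett. 57 (1993) 24--28.
\bibitem{actv} M.J. Ablowitz, S. Chakravarty, A.D. Trubatch, J. Villarroel, A novel class of solutions of the non-stationary Schr\"odinger and the Kadomtsev--Petviashvili I equations, Phys. Lett. A 267 (2000) 132--146.
\bibitem{cz} S. Chakravarty, M. Zowada, Classification of KPI lumps, arXiv:2204.07872 (2022).
\bibitem{little} J.B. Little, An algebraic-geometric construction of ``lump'' solutions of the KP1 equation, arXiv:2404.15200 (2024).
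\bibitem{qw} T. Qiu, Z. Wang, A generalized long-wave limit method with spectral perturbations, arXiv:2606.15174 (2026).
\bibitem{kri} I.M. Krichever, Rational solutions of the Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a line, Funct. Anal. Appl. 12 (1978) 59--61.
\bibitem{shi} T. Shiota, Calogero--Moser hierarchy and KP hierarchy, J. Math. Phys. 35 (1994) 5844--5849.
\bibitem{wil} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998) 1--41.
\bibitem{lwy} Y. Liu, J. Wei, W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048 (2023).
\bibitem{waz} A.-M. Wazwaz, New (3+1)-dimensional Painlev\'e integrable fifth-order equation with third-order temporal dispersion, Nonlinear Dyn. 106 (2021) 891--897.
\bibitem{ssm} S. Singh, K. Sakkaravarthi, K. Murugesan, Lump and soliton on certain spatially-varying backgrounds for an integrable (3+1) dimensional fifth-order nonlinear oceanic wave model, Chaos Solitons Fractals 167 (2023) 113058.
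\bibitem{bppp} M. Boiti, F. Pempinelli, A. Pogrebkov, B. Prinari, B\"acklund and Darboux transformations for the nonstationary Schr\"odinger equation, arXiv:math-ph/9902019 (1999).
\bibitem{lz} X. Li, D.-J. Zhang, Elliptic soliton solutions: $\tau$ functions, vertex operators and bilinear identities, J. Nonlinear Sci. 32 (2022) 70.
\bibitem{sf} C. Shi, B.-F. Feng, Elliptic analogues of KP and BKP hierarchies and their tau functions, arXiv:2611.26354 (2026).
\bibitem{bdho} G. Biondini, S. Dyachenko, M.A. Hoefer, N.J. Ossi, Modulation theory for lumps and interactions between lumps and a mean field in the Kadomtsev--Petviashvili equation, arXiv:2606.14986 (2026).
\bibitem{kn} I.M. Krichever, S.P. Novikov, Holomorphic bundles over algebraic curves and non-linear equations, Russian Math. Surveys 35(6) (1980) 53--79.
\bibitem{ms} V.B. Matveev, M.A. Salle, Darboux Transformations and Solitons (Springer, Berlin, 1991).
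\bibitem{sak} A.L. Sakhnovich, Matrix Kadomtsev--Petviashvili equation: matrix identities and explicit non-singular solutions, J. Phys. A 36 (2003) 5023--5033.
\bibitem{gh} J. Gibbons, T. Hermsen, A generalisation of the Calogero--Moser system, Physica D 11 (1984) 337--348.
\bibitem{lr} P. Lancaster, L. Rodman, Algebraic Riccati Equations (Oxford University Press, Oxford, 1995).
\bibitem{jm} M. Jimbo, T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. Res. Inst. Math. Sci. 19 (1983) 943--1001.
\bibitem{tes} G. Teschl, Mathematical Methods in Quantum Mechanics, 2nd ed. (American Mathematical Society, Providence, 2014).
\end{thebibliography}
\end{document}
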